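\documentclass[a4paper]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[ruled, lined, linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{Short Proofs of Upper and Lower Bounds\\ for Competitive Group Testing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Scheidweiler and Triesch showed that adaptive group testing has a $1.452$-competitive algorithm and that every competitive ratio exceeds $1.31$. We give short, self-contained proofs of both results. First, we describe a single loop with two counters which is $1.45$-competitive. Its analysis uses one potential function and no asymptotic estimates. Then we replace the estimates in the lower bound by a simple count, which yields $c\geq 4/3$.
\end{abstract}

\section{Introduction}

Let $S$ be a set of $n$ \textit{items}. The items of an unknown subset $D$ are \textit{defective}, and the others are \textit{good}. A test of a set $W\subseteq S$ is \textit{positive} if $W$ meets $D$ and \textit{negative} otherwise. In \textit{adaptive group testing}, one has to determine $D$ with few tests, each of which may depend on the earlier answers. The subject goes back to Dorfman \cite{Dorfman1943}, and the standard reference is \cite{Du2000}.

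If $d=|D|$ is given beforehand, let $M(d,n)$ be the least number of tests which always suffices. Since there are $\binom nd$ candidates for $D$, this number obeys the \textit{information theoretic bound}
\begin{equation}\label{info}
2^{M(d,n)}\geq \binom nd .
\end{equation}
Now let $A$ be an algorithm which determines $D$ without being told $d$, and let $M_A(d\,|\,n)$ be the largest number of tests it makes on an input with $n$ items and $d$ defectives. Du and Hwang proposed to measure $A$ against $M(d,n)$.

\begin{definition}\cite{Du1993}
An algorithm $A$ is $c$-competitive, or has competitive ratio $c$, if for some constant $a$ and all $0\leq d<n$,
\[
M_A(d\,|\,n)\leq c\,M(d,n)+a .
\]
\end{definition}

The ratio $2.75$ of Du and Hwang \cite{Du1993} was lowered to $2$ by Bar-Noy, Hwang, Kessler and Kutten \cite{BarNoy1994}, to $1.65$ by Du, Xue, Sun and Cheng \cite{Du1994}, and to $1.5+\epsilon$ by Schlaghoff and Triesch \cite{Schlaghoff2005}. Scheidweiler and Triesch were the first to go below $1.5$ and the first to obtain a nontrivial lower bound.

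\begin{theorem}\label{ST}\cite{ST2020}
There is a $1.452$-competitive algorithm. Every $c$-competitive algorithm has $c>1.31$.
\end{theorem}

Their algorithm has an expansion phase, a routine which splits a set into four parts, and five procedures which call one another. The analysis goes through the outcomes of each part. It then treats three ranges of $n/d$ by means of Jensen's inequality, Stirling's formula and a theorem on the optimality of individual testing. Wu, Cheng, Yang, Chu and He \cite{Wu2023} later reached $1.431$ by combining two zig-zag strategies, with a longer analysis. That is the smallest ratio we know of, and we do not improve it. Our aim is a simple proof of Theorem \ref{ST}.

Several of our ingredients are classical. Testing $2^k$ items and halving after a positive answer is the basic step of Hwang's generalized binary splitting \cite{Hwang1972}. Choosing $k$ from the quotient of two running counters is familiar from adaptive Golomb--Rice coding \cite{Weinberger2000}. Our potential is the reciprocal of the beta function, which also underlies the Bayesian procedures of Sobel and Groll \cite{Sobel1966}. The density at which we switch to individual tests is Ungar's cutoff point $(3-\sqrt5)/2$ for the probabilistic model \cite{Ungar1960}. No result of these papers is needed. What we add is a way of starting and updating the counters under which the potential pays for the tests in the worst case.

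In Section \ref{upper} we prove that the resulting algorithm makes at most $1.45\,M(d,n)+14$ tests. In Section \ref{lower} we show that the adversary of \cite{ST2020} forces $c\geq 4/3$.

\section{A 1.45-competitive algorithm}\label{upper}

We begin with two elementary estimates. The first is a standard complement to \eqref{info} (compare \cite{Du2000}), and we include its proof.

\begin{theorem}\label{counting}
For $0\leq j\leq d<n$ we have $M(d,n)\geq d$ and $2^{M(d,n)}\geq\binom nj$.
\end{theorem}

\noindent\textit{Proof:}
If $0<d<n$, an optimal algorithm starts by testing some nonempty set. Fix an item $w$ of this set and consider only inputs in which $w$ is defective. The first answer is then known, and the remaining tests find $d-1$ defectives among the other $n-1$ items. Hence
\begin{equation}\label{step}
M(d,n)\geq 1+M(d-1,n-1),
\end{equation}
and iteration gives $M(d,n)\geq d$.

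We prove the second claim by induction on $n$. If $d\leq n/2$, then $\binom nj\leq\binom nd$ and \eqref{info} applies. If $d>n/2$, then $d-1\geq m:=\lfloor (n-1)/2\rfloor$. Pascal's rule, the induction hypothesis and \eqref{step} give
\[
\binom nj\leq 2\binom{n-1}{m}\leq 2\cdot 2^{M(d-1,n-1)}\leq 2^{M(d,n)} .
\]
\hfill$\Box$

\medskip
The second estimate concerns the golden ratio $\varphi=(1+\sqrt5)/2$, which satisfies $\varphi^2=\varphi+1$.

\begin{theorem}\label{golden}
For every integer $k\geq1$ we have $1+2^{k-1}\varphi\geq\varphi^{k+1}$.
\end{theorem}

\noindent\textit{Proof:}
Equality holds for $k=1$, and the induction step follows from
\[
(1+2^k\varphi)-\varphi\,(1+2^{k-1}\varphi)=(2^{k-1}-1)(\varphi-1)\geq0 .
\]
\hfill$\Box$

\subsubsection*{The Procedure}

Fix an integer $q\geq2$ and put $u=\lfloor n/q\rfloor$. The choice $q=500$ will give the ratio $1.45$. Algorithm \ref{Main} keeps a set $U$ of unclassified items and two counters $x$ and $y$. One pass through its loop is called a \textit{round}.

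By \textit{halving} we mean the usual binary search in a set known to contain a defective: split the set as evenly as possible, test one part, and continue with that part if it is positive and with the other part if not. In a set of at most $2^k$ items, this finds a defective with at most $k$ tests.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$A_q$ (set $S$)}\label{Main}
$U=S$, \ $x=u+1$, \ $y=1$\;
\While{$U\neq\emptyset$}{
  $k=$ the least nonnegative integer with $x/y\leq 2^k\varphi$\;
  test a set $X$ of $\min(2^k,|U|)$ items of $U$\;
  \eIf{the test is negative}
    {declare the items of $X$ good and remove them from $U$\;}
    {find one defective in $X$ by halving and remove only this item from $U$\;}
  \eIf{the test of $X$ was positive and $k\geq1$}
    {$y=y+1$\;}
    {$x=x+|X|$\;}
}
\end{algorithm}

Every round removes at least one item and classifies the removed items correctly, so $A_q$ determines $D$. Roughly, $x$ counts good items and $y$ counts defectives, with two deliberate deviations. A defective found with $k=0$ costs only one test and is counted by $x$, which makes a separate treatment of large $d$ unnecessary. The head start $u$ given to $x$ does the same for small $d$.

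\subsubsection*{The Potential}

For positive integers $x$ and $y$ let
\[
F(x,y)=\frac{x(x+1)\cdots(x+y-1)}{(y-1)!}=(x+y-1)\binom{x+y-2}{y-1}.
\]
The difference $F(x+1,y)-F(x,y)$ equals $yF(x,y)/x$, and the product formula shows that this is nondecreasing in $x$. Thus, for every integer $m\geq1$,
\begin{equation}\label{growth}
\frac{F(x+m,y)}{F(x,y)}\geq 1+\frac{my}{x},
\qquad\text{while}\qquad
\frac{F(x,y+1)}{F(x,y)}=1+\frac xy .
\end{equation}
We claim that a round with $t$ tests multiplies $F(x,y)$ by at least $\varphi^t$, except possibly for the last round.

\begin{itemize}
\item If $x$ grows by $2^k$, the round uses one test. By \eqref{growth} and the choice of $k$, the factor is at least $1+2^ky/x\geq 1+1/\varphi=\varphi$.
\item If $y$ grows, the round uses at most $k+1$ tests. Here $k\geq1$, so the minimality of $k$ gives $x/y>2^{k-1}\varphi$. By \eqref{growth} and Theorem \ref{golden}, the factor is $1+x/y>\varphi^{k+1}$.
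\end{itemize}

\noindent
In the only other case, $X=U$ has fewer than $2^k$ items and tests negative. Such a round is the last one, uses one test and does not decrease $F$. Multiplying the factors, we obtain the following estimate.

\begin{theorem}\label{run}
If $A_q$ makes $T$ tests on an input with $d$ defectives, then there is an integer $j\geq0$ such that
\begin{itemize}
\item[i)] $j\leq d$ and $2j\leq n+u$,
\item[ii)] $\displaystyle \varphi^{T-1}\leq (q+1)\binom{n+u}{j}$.
\end{itemize}
\end{theorem}

\noindent\textit{Proof:}
In each round, $x+y$ grows by the number of items removed from $U$. The final counters therefore satisfy $x+y=n+u+2$. Let $j$ be the final value of $y-1$.

\begin{itemize}
\item[i)] The counter $y$ grows only when a defective is removed, so $j\leq d$. It also grows only when $x>\varphi y$, so the inequality $y\leq x$ between the two integers is preserved. At the end this gives $2(j+1)\leq n+u+2$.
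\item[ii)] The potential starts at $u+1$ and ends at $(n+u+1)\binom{n+u}{j}$. We have seen that it grows by a factor of at least $\varphi^{T-1}$. Since $n<q(u+1)$, the claim follows.\hfill$\Box$
\end{itemize}

It remains to compare this bound with $M(d,n)$.

\begin{theorem}\label{mainresult}
Algorithm $A_q$ has competitive ratio $\log_\varphi\bigl(2\,\frac{q+1}{q-1}\bigr)$. For $A=A_{500}$ and all $0\leq d<n$,
\[
M_A(d\,|\,n)\leq 1.45\,M(d,n)+14 .
\]
In particular, $A$ is $1.452$-competitive.
\end{theorem}

\noindent\textit{Proof:}
Take $T$ and $j$ as in Theorem \ref{run}. For $0\leq i<j$, part i) gives $n-i\geq (n-u)/2$, and so
\[
\frac{n+u-i}{n-i}\leq 1+\frac{2u}{n-u}\leq\frac{q+1}{q-1}.
\]
The product of the left-hand sides is $\binom{n+u}{j}/\binom nj$. Hence part ii) and Theorem \ref{counting} yield
\[
\varphi^{T-1}\leq (q+1)\left(\frac{q+1}{q-1}\right)^{j}\binom nj
\leq (q+1)\left(2\,\frac{q+1}{q-1}\right)^{M(d,n)} .
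\]
Now take logarithms to the base $\varphi$. For $q=500$ we have $\log_\varphi(1002/499)=1.4487\ldots$ and $501<521<\varphi^{13}$.\hfill$\Box$

\section{A lower bound}\label{lower}

We use the adversary strategy of Scheidweiler and Triesch \cite{ST2020} and give its short analysis in full. The new step is the comparison with $M(d,n)$ at the end of the section.

The adversary keeps a partition of $S$ into good items $G$, defective items $D$ and undecided items $U$, together with a list of subsets of $U$. At first $U=S$ and the list is empty. A test $W$ which meets $D$ is answered positively, and a test $W\subseteq G$ negatively. All other tests are handled as follows:

\begin{itemize}
\item[-] If $|W\cap U|\geq2$, the answer is positive and $W\cap U$ is added to the list.
\item[-] If $W\cap U=\{w\}$ and no listed set contains $w$, the answer is negative and $w$ moves to $G$.
\item[-] If $W\cap U=\{w\}$ and some listed set contains $w$, the answer is positive, $w$ moves to $D$, and all sets containing $w$ are deleted from the list.
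\end{itemize}

\begin{theorem}\label{strategy}\cite{ST2020}
For every algorithm $A$ and every $n\geq1$, there is some $d<n$ with $M_A(d\,|\,n)\geq n+d$.
\end{theorem}

\noindent\textit{Proof:}
At all times, each listed set consists of at least two items of $U$, each negative test lies in $G$, and each positive test meets $D$ or contains a listed set. Therefore $D\cup U$ is consistent with all answers, and so is $D\cup(U\setminus\{w\})$ for every $w\in U$. It follows that $A$ cannot stop before $U$ is empty, and that the final set $D$ produces exactly these answers. Put $d=|D|$. When only one item is undecided the list is empty, so this item moves to $G$. Hence $d<n$.

Exactly $n$ tests move an item out of $U$. Each of the $d$ moves into $D$ deletes at least one entry of the list, and each entry was created by a test of its own which moved no item. This accounts for $n+d$ tests.\hfill$\Box$

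\medskip
To bound $M(d,n)$ from above, we test pairs, that is, we run the loop of Algorithm \ref{Main} with $k=1$ throughout (compare \cite{Fischer1999,Aldridge2019}). There are $d$ positive rounds with at most two tests each. Every negative round, except possibly the last, removes two good items. Thus $M(d,n)\leq 2d+(n-d+1)/2$. Individual testing gives $M(d,n)\leq n$, and the mean of these two bounds is
\begin{equation}\label{pairs}
M(d,n)\leq\frac34(n+d)+\frac14 .
\end{equation}

\begin{theorem}
Every $c$-competitive algorithm has $c\geq 4/3>1.31$. This holds even if competitiveness is required only for large $n$.
\end{theorem}

\noindent\textit{Proof:}
For each large $n$, choose $d$ by Theorem \ref{strategy}. By \eqref{pairs},
\[
n+d\leq c\,M(d,n)+a\leq \frac{3c}{4}(n+d)+\frac c4+a .
\]
Divide by $n+d$ and let $n\to\infty$.\hfill$\Box$

\section{Conclusion}

As $q$ grows, the ratio in Theorem \ref{mainresult} tends to $1/\log_2\varphi=1.4404\ldots$. No algorithm can do better when measured against the bounds of Theorem \ref{counting} alone. Indeed, expanding $(\varphi^{-2}+\varphi^{-1})^n=1$ shows that $\binom nj\leq\varphi^{n+j}$, and clearly $2^d\leq\varphi^{n+d}$. So those bounds on $M(d,n)$ never exceed $(n+d)\log_2\varphi$, whereas the adversary forces $n+d$ tests. The infimum of all competitive ratios lies between $4/3$ and the value $1.431$ of \cite{Wu2023}. We do not know whether it equals $4/3$, a possibility mentioned in \cite{ST2020}.

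\end{document}
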